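\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rn{{\mathbb{R}^n}}
\def\M{\mathcal{M}}
\def\one{\mathbf{1}}
\def\BMO{\operatorname{BMO}}
\def\VMO{\operatorname{VMO}}
\def\MO{\operatorname{MO}}
\def\Re{\operatorname{Re}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Compact commutators associated with Neumann Laplacian]
{Compact commutators associated with Neumann Laplacian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Cao and Yabuta that $\VMO_{\Delta_N}(\Rn)$ is characterized by the compactness of commutators with any one Neumann Riesz transform. For the sufficiency, we approximate the symbol by the difference of its heat extensions at a small time and a large time. For the necessity, an exact identity with a nonnegative integrand bounds the mean oscillation by the action of the commutator on two test functions. The only substantial results we quote are the John--Nirenberg inequality and the classical upper bounds for commutators. The argument also covers the fractional integrals, and it recovers the descriptions of $\VMO_{\Delta_N}(\Rn)$ by even extensions and by smooth functions.
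\end{abstract}

\maketitle

\section{Introduction}

Following Coifman and Weiss \cite{CW}, let $\VMO(\Rn)$ be the closure of $C_c^\infty(\Rn)$ in $\BMO(\Rn)$. Coifman, Rochberg and Weiss \cite{CRW} showed that the commutator $[b,R_j]$ with a Riesz transform is bounded on $L^p(\Rn)$ when $b\in\BMO(\Rn)$, and Uchiyama \cite{U} showed that it is compact exactly when $b\in\VMO(\Rn)$. Replacing averages over cubes by a semigroup $e^{-tL}$ leads to the space $\BMO_L$ of Duong and Yan \cite{DY} and to its subspace $\VMO_L$, introduced in \cite{DDSTY}. For the Neumann Laplacian $\Delta_N$, bounded commutators with the Riesz transforms $R_{N,j}=\partial_j\Delta_N^{-1/2}$ were studied by Li and Wick \cite{LW}. The compact ones were characterized by Cao and Yabuta \cite{CY}.

The proof in \cite{CY} passes by reflection to $\VMO_\Delta(\Rn)$ and quotes from \cite{DDSTY} that this space is $\VMO(\Rn)$. Sufficiency then comes from Uchiyama's theorem. For the necessity, Uchiyama's arguments are carried out again for even test functions, first to put the symbol in $\BMO$ and then to contradict compactness, and his description of $\VMO(\Rn)$ by oscillations finishes the proof. One can shorten the necessity part with the median method \cite{LOR, GWY, LaL}, the approximate weak factorization \cite{H, HOS}, or the recent complex median method \cite{LL}. The first of these selects level sets of a real symbol, and the other two freeze the kernel and absorb the error. None of them touches the passage from the semigroup condition to smooth symbols. This suggests two questions.
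\begin{enumerate}
\item[$\bullet$] Question 1: Does the semigroup condition produce good approximations of the symbol directly?
\item[$\bullet$] Question 2: Can the mean oscillation be read from the commutator with no level sets and no error term?
\end{enumerate}
Both have positive answers, which together give a proof that quotes none of the results on $\VMO$, $\BMO_L$ or compactness mentioned above.

One convention is needed to state the results; the remaining definitions are in Sections \ref{s:pre} and \ref{s:VMO}. As in \cite{DY}, the elements of $\BMO_{\Delta_N}(\Rn)$ are determined only modulo \emph{null functions}, that is, functions of zero seminorm. A commutator depends on the representative: for $n\ge2$ the function $x_1$ is null, but $[x_1,R_{N,j}]$ is unbounded by \eqref{e:test} below. We call $b$ \emph{normalized} if
\begin{equation*}
\fint_{[-r,r]^n}|b|\,dx=o(r)\qquad\text{as } r\to\infty .
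\end{equation*}
We will prove that every element of $\VMO_{\Delta_N}(\Rn)$ has a normalized representative. It is unique up to a constant on each half-space, and such constants do not change the commutators. Thus no element of the space is excluded; we are only fixing the representative, which \cite{CY} does tacitly.

The main theorem is the following. Symbols are locally integrable and may be complex-valued.

\begin{theorem}[{\cite[Theorem 1.1]{CY}}]\label{t:riesz}
For $1<p<\infty$ and $1\le j\le n$, the commutator $[b,R_{N,j}]$ is compact on $L^p(\Rn)$ if and only if $b$ is a normalized function in $\VMO_{\Delta_N}(\Rn)$.
\end{theorem}

The fractional case is proved at the same time.

\begin{theorem}[{\cite[Theorem 1.2]{CY}}]\label{t:frac}
For $0<\alpha<n$ and $1<p<q<\infty$ with $1/p-1/q=\alpha/n$, the commutator $[b,\Delta_N^{-\alpha/2}]:L^p(\Rn)\to L^q(\Rn)$ is compact if and only if $b$ is a normalized function in $\VMO_{\Delta_N}(\Rn)$.
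\end{theorem}

We also recover the two descriptions of the space itself.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CY}}]\label{t:space}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The normalized functions in $\VMO_{\Delta_N}(\Rn)$ are the functions $b$ whose two even extensions $b_{\pm,e}$ lie in $\VMO(\Rn)$. For these functions,
\[
\|b\|_{\BMO_{\Delta_N}}\simeq\|b_{+,e}\|_{\BMO}+\|b_{-,e}\|_{\BMO}.
\]
\item[\rm(ii)] A function lies in $\VMO_{\Delta_N}(\Rn)$ if and only if it is a limit of $C_c^\infty(\Rn)$ functions in the seminorm of $\BMO_{\Delta_N}(\Rn)$.
\end{enumerate}
\end{theorem}

We now describe the method and its debts. The reflection is the one used in \cite{DDSY, LW, CY}. For Question 1, we show that if $f\in\VMO_\Delta(\Rn)$, then
\[
e^{-2^{-k}\Delta}f-e^{-2^{k}\Delta}f
\]
is continuous, vanishes at infinity, and tends to $f$ in the seminorm. Subtracting the second term makes any cutoff in space unnecessary. Smoothing at small scales goes back to Sarason \cite{Sa}; see \cite{HLW} for a semigroup version. The comparison of $\BMO_\Delta$ with $\BMO$, which we reprove in the form we need, is due to Duong and Yan \cite{DY}, as is the estimation of differences $e^{-t\Delta}f-e^{-2t\Delta}f$ by the seminorm.

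For Question 2, let $\sigma$ be the conjugate of the sign of $b-b_Q$. The double commutator $[\sigma,[b,R_{N,j}]]$ multiplies the kernel by $(b(x)-b(y))(\sigma(x)-\sigma(y))$, and the real part of this factor is nonnegative. A lower bound for the kernel is therefore all that is needed. Testing on the sign of $b-b_Q$ is Uchiyama's idea, and our two test functions also occur, in separate cases, in \cite{LL}. Pairs of cubes on which the kernel keeps its sign are familiar from \cite{LOR,H} and, for $R_{N,j}$, from \cite{FLLVW}. The resulting estimate has the same shape as the one in \cite{H,HOS}; what changes is its proof. The remaining devices, truncation of the kernel and weakly null sequences, are standard.

Section \ref{s:pre} fixes notation and states the quoted results. Section \ref{s:VMO} contains the approximation and the proof of Theorem \ref{t:space}. Theorems \ref{t:riesz} and \ref{t:frac} are proved in Section \ref{s:compact}.

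\section{Preliminaries}\label{s:pre}

\subsection{The Neumann Laplacian}

For $x=(x',x_n)$ let $\widetilde x=(x',-x_n)$, and for a function $f$ on $\Rn$ let $f_{\pm,e}(x)=f(x',\pm|x_n|)$. We write $P_t=e^{-t\Delta}$ for convolution with $p_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The Neumann heat semigroup is given by
\begin{equation}\label{e:heat}
e^{-t\Delta_N}f=P_t(f_{\pm,e})\quad\text{on }\R^n_\pm .
\end{equation}
Both semigroups act on the class $\M$ of functions $f$ such that $|f(x)|^2(1+|x|)^{-n-\epsilon}$ is integrable for some $\epsilon>0$.

We treat the two families of operators together. Throughout,
\[
0\le\alpha<n,\qquad 1<p\le q<\infty,\qquad \frac1q=\frac1p-\frac\alpha n,\qquad 1\le j\le n .
\]
Let $T$ be convolution with
\[
K(z)=\mathrm{p.v.}\,\frac{z_j}{|z|^{n+1}}\quad\text{if }\alpha=0,
\qquad
K(z)=|z|^{\alpha-n}\quad\text{if }\alpha>0 .
\]
Up to a nonzero constant factor, $R_{N,j}$ (for $\alpha=0$) and $\Delta_N^{-\alpha/2}$ (for $\alpha>0$) are the operator
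\begin{equation}\label{e:TN}
T_Nf=T(f_{\pm,e})\quad\text{on }\R^n_\pm ,
\end{equation}
as one sees by integrating \eqref{e:heat} in $t$; compare \cite{LW}. Its kernel on each half-space is
\[
K_N(x,y)=K(x-y)+K(x-\widetilde y).
\]
If $b\in L^1_{\rm loc}(\Rn)$ and $f\in L_c^\infty(\Rn)$, then $[b,T_N]f=bT_Nf-T_N(bf)$ is defined almost everywhere. The commutator is called bounded or compact if it has an extension $L^p(\Rn)\to L^q(\Rn)$ with that property.

\subsection{$\BMO$ spaces}

Cubes have sides parallel to the axes. A cube $Q$ has center $x_Q$ and side length $\ell(Q)$, and $Q(x,r)$ is the cube with center $x$ and side length $r$. Put
\[
f_Q=\fint_Qf\,dx,\qquad \MO(f,Q)=\fint_Q|f-f_Q|\,dx,\qquad \|f\|_{\BMO}=\sup_Q\MO(f,Q).
\]
Recall that $\BMO(\Rn)$ is complete modulo constants. By uniform approximation, $\VMO(\Rn)$ contains the space $C_0(\Rn)$ of continuous functions that vanish at infinity. We use the following two classical results.

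\begin{proposition}[\cite{JN}]\label{p:JN}
If $f\in\BMO(\Rn)$, then $\big(\fint_Q|f-f_Q|^4dx\big)^{1/4}\lesssim\|f\|_{\BMO}$ for every cube $Q$.
\end{proposition}

Since $f_{Q(0,r)}=O(\log r)$ as $r\to\infty$, it follows that $\BMO$ functions belong to $\M$ and are normalized.

\begin{proposition}[\cite{CRW} for $\alpha=0$, \cite{Ch} for $\alpha>0$]\label{p:CRW}
If $a\in\BMO(\Rn)$, then $\|[a,T]\|_{L^p\to L^q}\lesssim\|a\|_{\BMO}$.
\end{proposition}

For $L\in\{\Delta,\Delta_N\}$ and $f\in\M$, put
\[
\MO_L(f,Q)=\fint_Q|f-e^{-\ell(Q)^2L}f|\,dx,\qquad \|f\|_{\BMO_L}=\sup_Q\MO_L(f,Q).
\]
The space $\BMO_L(\Rn)$ consists of the $f\in\M$ for which this seminorm is finite. We write $\MO^{(2)}_L(f,Q)$ for the $L^2$ average of the same difference over $Q$.

If $v=f-e^{-t\Delta_N}f$, then $v_{\pm,e}=f_{\pm,e}-P_tf_{\pm,e}$ by \eqref{e:heat}. Since $|v_{+,e}(x)|+|v_{-,e}(x)|=|v(x)|+|v(\widetilde x)|$, we get
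\begin{equation}\label{e:reflect}
\begin{split}
\MO_{\Delta_N}(f,Q)&\le\MO_\Delta(f_{+,e},Q)+\MO_\Delta(f_{-,e},Q),\\
\MO_\Delta(f_{\pm,e},Q)&\le\MO_{\Delta_N}(f,Q)+\MO_{\Delta_N}(f,\widetilde Q)
\end{split}
\end{equation}
for every cube $Q$, where $\widetilde Q$ is its reflection. The same inequalities hold for $\MO^{(2)}$.

\section{$\VMO_{\Delta_N}(\Rn)$ space}\label{s:VMO}

We write $Q\to\infty$ when $\ell(Q)+\ell(Q)^{-1}+|x_Q|\to\infty$. A function of cubes is called \emph{vanishing} if it is bounded and tends to $0$ as $Q\to\infty$.

\begin{definition}
The space $\VMO_L(\Rn)$ consists of those $f\in\BMO_L(\Rn)$ for which $\MO_L^{(2)}(f,Q)\to0$ as $Q\to\infty$.
\end{definition}

This single limit is equivalent to the three limits of \cite{DDSTY,CY}, taken over small cubes, large cubes, and cubes outside $Q(0,r)$. (The third is printed in \cite{CY} with an integral, which we read as an average, as in \cite{DDSTY}.) The goal of this section is the next theorem, which contains Theorem \ref{t:space}(i) and the assertions about representatives made in the introduction.

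\begin{theorem}\label{t:VMO}
For $b\in L^1_{\rm loc}(\Rn)$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $b$ is a normalized function in $\VMO_{\Delta_N}(\Rn)$;
\item[\rm(b)] $b_{+,e}$ and $b_{-,e}$ belong to $\VMO(\Rn)$;
\item[\rm(c)] $\MO(b_{+,e},\cdot)$ and $\MO(b_{-,e},\cdot)$ are vanishing.
\end{enumerate}
In this case $\|b\|_{\BMO_{\Delta_N}}\simeq\|b_{+,e}\|_{\BMO}+\|b_{-,e}\|_{\BMO}$. Every $f\in\M$ for which $\MO_{\Delta_N}(f,\cdot)$ is vanishing, and in particular every $f\in\VMO_{\Delta_N}(\Rn)$, is the sum of such a function $b$ and a null function. A normalized null function is constant on each half-space.
\end{theorem}

The proof rests on two lemmas about $P_t$, both of which use the following estimate. For $f\in\BMO_\Delta(\Rn)$, let
\[
D_tf=P_tf-P_{2t}f=P_t(f-P_tf).
\]
Splitting the last convolution over a grid of cubes of side $\sqrt t$, we obtain from the decay of $p_t$ and $\nabla p_t$ that
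\begin{equation}\label{e:D}
|D_tf(x)|+\sqrt t\,|\nabla D_tf(x)|
\lesssim\sum_{m\in\mathbb Z^n}e^{-|m|}\MO_\Delta\big(f,Q(x+\sqrt t\,m,\sqrt t)\big).
\end{equation}

\begin{lemma}\label{l:approx}
Suppose that $f\in\M$ and that $\MO_\Delta(f,\cdot)$ is vanishing. Then the functions $g_k=P_{2^{-k}}f-P_{2^k}f$ belong to $C_0(\Rn)$, and $\|f-g_k\|_{\BMO_\Delta}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:D} and dominated convergence, $D_tf\in C_0(\Rn)$ for every $t>0$. Hence $g_k=\sum_{i=-k}^{k-1}D_{2^i}f\in C_0(\Rn)$. It remains to show that, in the seminorm of $\BMO_\Delta$, we have $P_sf\to0$ as $s\to\infty$ and $f-P_sf\to0$ as $s\to0$. Write $F(Q)=\MO_\Delta(f,Q)$. Convolutions commute, so
\begin{equation}\label{e:average}
\MO_\Delta(P_sf,Q)\le\int_{\Rn}p_s(y)F(Q-y)\,dy .
\end{equation}

Given $\eta>0$, choose $M$ so that $F(Q)\le\eta$ whenever $|x_Q|>M$. Since $p_s\le s^{-n/2}$, the right side of \eqref{e:average} is at most $\eta+(2M)^ns^{-n/2}\sup F$ for every $Q$. This settles the limit $s\to\infty$.

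For the other limit, let $v=f-P_sf$ and $\omega(s)=\sup\{F(Q):\ell(Q)\le\sqrt s\}$. If $\ell(Q)\le\sqrt s$, then \eqref{e:average} gives $\MO_\Delta(v,Q)\le2\omega(s)$. If $\ell(Q)>\sqrt s$, we cover $Q$ by cubes of side $\sqrt s$ with total volume at most $2^n|Q|$, and get $\fint_Q|v|\le2^n\omega(s)$. This holds for all translates of $Q$, so $\fint_Q|P_{\ell(Q)^2}v|\le2^n\omega(s)$ as well. Therefore $\|v\|_{\BMO_\Delta}\le2^{n+1}\omega(s)$, which tends to $0$ with $s$.
\end{proof}

\begin{lemma}\label{l:compare}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $g\in L^\infty(\Rn)$, then $\|g\|_{\BMO}\lesssim\|g\|_{\BMO_\Delta}$.
\item[\rm(ii)] If $f\in\BMO(\Rn)$, then $\|f\|_{\BMO_\Delta}\lesssim\|f\|_{\BMO}$. If $\MO(f,\cdot)$ is vanishing, then so is $\MO^{(2)}_\Delta(f,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $A=\sup_{t>0}\sqrt t\,\|\nabla P_tg\|_\infty$ is finite because $g$ is bounded. From $P_tg=D_tg+P_{2t}g$ and \eqref{e:D} we get $A\le C\|g\|_{\BMO_\Delta}+A/\sqrt2$. Thus $A\lesssim\|g\|_{\BMO_\Delta}$. Taking $t=\ell(Q)^2$, we conclude from
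\[
\MO(g,Q)\le\MO(g-P_tg,Q)+\MO(P_tg,Q)\le2\MO_\Delta(g,Q)+\sqrt n\,A .
\]

(ii) Let $t=\ell(Q)^2$ and $u=f-f_Q$, so that $f-P_tf=u-P_tu$. For $k\ge0$ we have
\[
\int_{2^kQ}|u|\,dy\le2^{kn}(1+2^{kn})\,|Q|\MO(f,2^kQ),
\]
while for $x\in Q$ the Gaussian decay gives
\[
p_t(x-y)\lesssim|Q|^{-1}\sum_{k\ge0}2^{-k(2n+1)}\one_{2^kQ}(y).
\]
These bound $P_tu$ pointwise on $Q$. We bound the $L^2$ average of $u$ by H\"older's inequality between $L^1$ and $L^4$, together with Proposition \ref{p:JN}. The result is
\[
\MO^{(2)}_\Delta(f,Q)\lesssim\MO(f,Q)^{1/3}\|f\|_{\BMO}^{2/3}+\sum_{k\ge0}2^{-k}\MO(f,2^kQ).
\]
This gives the first assertion. The second follows by dominated convergence, since $Q\to\infty$ implies $2^kQ\to\infty$ for each $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:VMO}]
We start with the decomposition. Suppose that $\MO_{\Delta_N}(f,\cdot)$ is vanishing. By \eqref{e:reflect}, Lemma \ref{l:approx} applies to $f_{\pm,e}$. It gives functions $g_k^\pm\in C_0(\Rn)$, even in $x_n$, which tend to $f_{\pm,e}$ in $\BMO_\Delta$. By Lemma \ref{l:compare}(i) they form Cauchy sequences in $\BMO(\Rn)$, with limits $g^\pm\in\VMO(\Rn)$. These limits are even in $x_n$, because $g^\pm(x)-g^\pm(\widetilde x)$ is both constant and odd. Letting $k\to\infty$ and using Lemma \ref{l:compare}, we find
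\[
\|f_{\pm,e}-g^\pm\|_{\BMO_\Delta}=0,\qquad \|g^\pm\|_{\BMO}\simeq\|f_{\pm,e}\|_{\BMO_\Delta}.
\]
Let $g=g^\pm$ on $\R^n_\pm$. Then $g$ satisfies (b). By \eqref{e:reflect}, the function $f-g$ is null and $g$ satisfies the stated equivalence of seminorms.

Next let $h$ be null and normalized, and let $w=h_{\pm,e}$. Then $w=P_tw$ for every $t$, so $w$ is harmonic by the heat equation. The interior estimate $|\nabla w(x)|\lesssim r^{-1}\fint_{Q(x,r)}|w|$, with $r\to\infty$, shows that $w$ is constant.

Now assume (a) and decompose $f=b$ as above. The null function $b-g$ is normalized, hence constant on each half-space. This gives (b) and the equivalence of seminorms for $b$. For $a\in C_c^\infty(\Rn)$ the function
\[
\MO(a,Q)\le C_a\min\big\{\ell(Q),\,|Q\cap\supp a|/|Q|\big\}
\]
is vanishing, and this property passes to limits in $\BMO(\Rn)$. So (b) implies (c). Finally, (c) implies (a) by Lemma \ref{l:compare}(ii), the inequalities \eqref{e:reflect}, and the remark after Proposition \ref{p:JN}.
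\end{proof}

We close the section with the density statement, which is not used for the commutators. The idea of averaging dilated cutoffs is taken from \cite{CY}.

\begin{proof}[Proof of Theorem \ref{t:space}{\rm(ii)}]
Functions in $C_c^\infty(\Rn)$ satisfy (b), since their even extensions lie in $C_0(\Rn)$. If $f$ is a limit of such functions, then $\MO_{\Delta_N}(f,\cdot)$ is vanishing, and Theorem \ref{t:VMO} shows that $f\in\VMO_{\Delta_N}(\Rn)$.

Conversely, by Theorem \ref{t:VMO} and symmetrization in $x_n$, it suffices to approximate a function $g$ with $g_{\pm,e}\in C_c^\infty(\Rn)$. Take an even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $v_i(x)=g(x)\chi(2^ix_n)$ for $i\ge1$. Then $g-v_i\in C_c^\infty(\Rn)$. The even extensions of $v_i$ are uniformly bounded, have Lipschitz constant $O(2^i)$, and are supported in $\{|x_n|\le2^{-i}\}$. Consequently
\[
\sum_{i\ge1}\MO\big((v_i)_{\pm,e},Q\big)\le C_g\sum_{i\ge1}\min\big\{2^i\ell(Q),(2^i\ell(Q))^{-1}\big\}\le4C_g .
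\]
Hence the functions $\frac1k\sum_{i=1}^k(g-v_i)$ are within $O(1/k)$ of $g$ in $\BMO_{\Delta_N}(\Rn)$.
\end{proof}

\section{Compact commutators}\label{s:compact}

Theorems \ref{t:riesz} and \ref{t:frac} are the cases $\alpha=0$ and $\alpha>0$ of the following statement.

\begin{theorem}\label{t:compact}
Let $b\in L^1_{\rm loc}(\Rn)$. The operator $S=[b,T_N]$ is compact from $L^p(\Rn)$ to $L^q(\Rn)$ if and only if $b$ satisfies the equivalent conditions of Theorem \ref{t:VMO}.
\end{theorem}

\subsection{Sufficiency}

Assume (b). By \eqref{e:TN},
\[
Sf=\one_{\R^n_+}[b_{+,e},T]f_{+,e}+\one_{\R^n_-}[b_{-,e},T]f_{-,e},
\]
and the maps $f\mapsto f_{\pm,e}$ are bounded on $L^p(\Rn)$. Norm limits of compact operators are compact. By Proposition \ref{p:CRW}, we therefore only have to show that $[a,T]$ is compact for $a\in C_c^\infty(\Rn)$.

The kernel of $[a,T]$ is $(a(x)-a(y))K(x-y)$, which is $O(|x-y|^{1+\alpha-n})$. The function $|z|^{1+\alpha-n}\one_{\{|z|\le\delta\}}$ has norm $C\delta$ in $L^{n/(n-\alpha)}$. By Young's inequality, replacing $K$ with $K_\delta=K\one_{\{|z|>\delta\}}$ thus changes the commutator by $O(\delta)$ in norm. Moreover $K_\delta\in L^{p'}\cap L^q$, since $p'$ and $q$ exceed $n/(n-\alpha)$. For any $k\in L^{p'}\cap L^q$,
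\[
\|a\,(k*f)-k*(af)\|_q\le\big(\|a\|_q\|k\|_{p'}+\|k\|_q\|a\|_{p'}\big)\|f\|_p .
\]
So we may replace $K_\delta$ with some $k\in C_c(\Rn)$, again with an arbitrarily small error. The kernel $(a(x)-a(y))k(x-y)$ is continuous and compactly supported in $\R^{2n}$, and it defines a compact operator by the Arzel\`a--Ascoli theorem. \qed

\subsection{Necessity}

The key step is a pointwise inequality, valid for every locally integrable $b$.

\begin{lemma}\label{l:sign}
Let $Q$ be a cube of side $\ell$ in the closed upper half-space, and let $Q^*=Q+2\ell e_j$. Put $u=b-b_Q$ and $\sigma=\overline u/|u|$, with $\sigma=0$ where $u=0$. Then, for almost every $x\in Q^*$,
\[
\ell^\alpha\MO(b,Q)\lesssim|S\one_Q(x)|+|S(\sigma\one_Q)(x)| .
\]
\end{lemma}

\begin{proof}
For $x\in Q^*$ and $y\in Q$ we have $x_j-\widetilde y_j\ge x_j-y_j\ge\ell$ and $|x-y|\lesssim\ell$. Hence $K_N$ is bounded on $Q^*\times Q$, and there
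\begin{equation}\label{e:lower}
K_N(x,y)\ge K(x-y)\ge c\,\ell^{\alpha-n}.
\end{equation}
Since $b(x)-b(y)=u(x)-u(y)$, we have the identity
\begin{equation}\label{e:identity}
\sigma(x)S\one_Q(x)-S(\sigma\one_Q)(x)
=\int_Q\big(u(x)-u(y)\big)\big(\sigma(x)-\sigma(y)\big)K_N(x,y)\,dy .
\end{equation}
The factor in front of $K_N$ has real part
\[
\big[\,|u(x)|-\Re\big(u(x)\sigma(y)\big)\big]+\big[\,|u(y)|-\Re\big(u(y)\sigma(x)\big)\big],
\]
and both brackets are nonnegative because $|\sigma|\le1$. We drop the first bracket and apply \eqref{e:lower}. As $\int_Qu=0$, the real part of \eqref{e:identity} is at least
\[
c\,\ell^{\alpha-n}\int_Q\big[\,|u(y)|-\Re\big(u(y)\sigma(x)\big)\big]\,dy=c\,\ell^\alpha\MO(b,Q). \qedhere
\]
\end{proof}

Take $L^q(Q^*)$ norms in Lemma \ref{l:sign} and note that $\ell^\alpha|Q|^{1/q}=|Q|^{1/p}$. For every cube $Q$ in the closed upper half-space, this gives
\begin{equation}\label{e:test}
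\MO(b,Q)\lesssim\|S\phi_Q\|_q\quad\text{for some $\phi_Q$ with}\quad|\phi_Q|\le|Q|^{-1/p}\one_Q .
\end{equation}
We have $\|\phi_Q\|_p\le1$, and for every $\psi\in C_c(\Rn)$,
\[
\bigg|\int_{\Rn}\phi_Q\psi\,dx\bigg|\le\|\psi\|_\infty\frac{|Q\cap\supp\psi|}{|Q|^{1/p}}\longrightarrow0\qquad\text{as }Q\to\infty .
\]
Thus $\phi_Q\to0$ weakly in $L^p(\Rn)$ along every sequence of cubes tending to infinity.

Suppose now that $S$ is compact. Then it is bounded, and it maps weakly null sequences to norm null sequences. By \eqref{e:test}, the function $\MO(b,\cdot)$ is vanishing on the cubes of the closed upper half-space.

For an arbitrary cube $Q=Q(z,\ell)$, let $\widehat Q$ be the cube with side $\ell$ and center $(z',\max\{|z_n|,\ell/2\})$. It lies in the closed upper half-space, and $\widehat Q\to\infty$ when $Q\to\infty$. The folding $x\mapsto(x',|x_n|)$ maps $Q$ into $\widehat Q$ and is at most two-to-one, so
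\[
\MO(b_{+,e},Q)\le2\fint_Q|b_{+,e}-b_{\widehat Q}|\,dx\le4\MO(b,\widehat Q).
\]
Hence $\MO(b_{+,e},\cdot)$ is vanishing. The reflection $x\mapsto\widetilde x$ commutes with $T_N$ up to sign, so the same argument applies to the symbol $b(\widetilde x)$ and shows that $\MO(b_{-,e},\cdot)$ is vanishing. This is condition (c), and Theorem \ref{t:compact} is proved. \qed

\begin{thebibliography}{99}

\bibitem{CY} M. Cao and K. Yabuta, \emph{VMO spaces associated with Neumann Laplacian}, arXiv:2009.14607.

\bibitem{Ch} S. Chanillo, \emph{A note on commutators}, Indiana Univ. Math. J. \textbf{31} (1982), 7--16.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

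\bibitem{DDSY} D. Deng, X. T. Duong, A. Sikora and L. Yan, \emph{Comparison of the classical BMO with the BMO spaces associated with operators and applications}, Rev. Mat. Iberoam. \textbf{24} (2008), 267--296.

\bibitem{DDSTY} D. Deng, X. T. Duong, L. Song, C. Tan and L. Yan, \emph{Functions of vanishing mean oscillation associated with operators and applications}, Michigan Math. J. \textbf{56} (2008), 529--550.

\bibitem{DY} X. T. Duong and L. Yan, \emph{New function spaces of BMO type, the John--Nirenberg inequality, interpolation, and applications}, Comm. Pure Appl. Math. \textbf{58} (2005), 1375--1420.

\bibitem{FLLVW} Z. Fan, M. Lacey, J. Li, M. N. Vempati and B. D. Wick, \emph{Besov space, Schatten classes and commutators of Riesz transforms associated with the Neumann Laplacian}, arXiv:2210.04358.

\bibitem{GWY} W. Guo, H. Wu and D. Yang, \emph{A revisit on the compactness of commutators}, arXiv:1712.08292.

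\bibitem{HLW} X. Han, J. Li and L. Wu, \emph{Endpoint boundedness of singular integrals: CMO space associated to Schr\"odinger operators}, arXiv:2504.16827.

\bibitem{H} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. \textbf{156} (2021), 351--391.

\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, \emph{Fractional Bloom boundedness and compactness of commutators}, arXiv:2207.01385.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{LaL} M. Lacey and J. Li, \emph{Compactness of commutator of Riesz transforms in the two weight setting}, arXiv:2010.15451.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'{\i}os, \emph{Commutators of singular integrals revisited}, Bull. Lond. Math. Soc. \textbf{51} (2019), 107--119.

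\bibitem{LW} Ji Li and B. D. Wick, \emph{Characterizations of $H^1_{\Delta_N}(\Rn)$ and $\BMO_{\Delta_N}(\Rn)$ via weak factorizations and commutators}, J. Funct. Anal. \textbf{272} (2017), 5384--5416.

\bibitem{LL} Jinsong Li and Kangwei Li, \emph{Complex median method}, arXiv:2609.28088.

\bibitem{Sa} D. Sarason, \emph{Functions of vanishing mean oscillation}, Trans. Amer. Math. Soc. \textbf{207} (1975), 391--405.

\bibitem{U} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. (2) \textbf{30} (1978), 163--171.

\end{thebibliography}

\end{document}
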